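\documentclass[a4paper,10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\bunit}{{\mathbf I}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bW}{{\mathbf W}}
\newcommand{\fX}{{\mathfrak X}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\dmr}{{\mathfrak{dmr}}_0}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cU}{{\mathcal U}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{Almost all generalized harmonic product relations on $\cM_{0,5}$\\ are independent of the harmonic product}
\author{Claude}
\date{Autonomous unpublished manuscript}

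\begin{document}
\maketitle

\begin{abstract}
The generalized harmonic product relations of Oi and Ueno contain the harmonic product of multiple polylogarithms. We show that the converse fails in a strong sense. In weight $n$ these relations are indexed by a space of dimension $4\cdot3^{n-1}-2^{n-1}$. Those which follow from the shuffle product, the harmonic product and the distribution relations, for multiple polylogarithms with arbitrary algebraic functions as arguments, form a subspace of dimension $O(\lambda^n)$ with $\lambda<3$. Taking boundary values, we prove that the standard relations among multiple polylogarithms at $N$-th roots of unity are incomplete for every $N\ge2$.
\end{abstract}

\section{Introduction}

The fundamental solution of the KZ equation on the moduli space $\cM_{0,5}$ can be factored in two ways into solutions of equations of one variable. Oi and Ueno \cite{OU} compared the two factorizations and obtained functional relations among hyperlogarithms, the generalized harmonic product relations (GHPRs). They proved that the harmonic product of multiple polylogarithms (MPLs) is a proper part of the GHPRs.

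Their example for properness reduces to a harmonic product as soon as one uses the shuffle product (see Section \ref{sec:KZ}). Our aim is to decide whether this always happens, that is, whether the two products generate the GHPRs.

Most of what is known concerns boundary values. Furusho \cite{F1,F2} derived the double shuffle relations from the pentagon equation, both for multiple zeta values and at roots of unity. Howarth--Ren \cite{HR} and Markarian \cite{M} described the double shuffle relations as a weakened pentagon equation. By the recent proofs of the Deligne--Drinfeld conjecture (OpenAI \cite{O}; see also Willwacher \cite{W} and Hirose \cite{H}), the pentagon equation gives all motivic relations among multiple zeta values. At $N$-th roots of unity, Zhao \cite{Z1} called the double shuffle, distribution and weight one relations \emph{standard}. He found non-standard relations for $N=4$ \cite{Z2}, and conjectured that there are none when $N=1,2,3$ or $N$ is a power of a prime $p\ge5$. For $N=2$, the computer calculations of Bl\"umlein--Broadhurst--Vermaseren \cite{BBV} showed that further relations are needed.

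In this paper we prove that the proportion of GHPRs of weight $n$ which follow from the standard relations tends to zero exponentially (Theorem \ref{thm:main}). Here the standard relations may be used with any algebraic functions of the two variables as arguments. The conclusion persists if all relations up to any fixed weight are added. An explicit relation which does not follow is the GHPR for
\begin{equation*}
\Li_{7,2,1}\Bigl(\frac{z_1(1-z_2)}{1-z_1z_2}\Bigr).
\end{equation*}
We also prove that for every $N\ge2$ there are non-standard relations at $N$-th roots of unity, in weight $10$ for $N\ge3$, in weight $11$ for $N=2$, and in all weights $\ge13$ (Theorem \ref{thm:roots}). This disproves Zhao's conjecture in all cases except $N=1$.

The central idea is that the two products allow one to forget the arguments of an MPL, while the GHPRs do not. Thus a suitable solution of the double shuffle equations for multiple zeta values gives a solution for MPLs which is independent of the arguments. It violates the distribution relations, but its Ihara bracket with an explicit solution of weight two satisfies them, and still violates a GHPR. Differentiation then spreads this one defect over a two-sided ideal. The operators we use are those of Racinet \cite{R}, together with Goncharov's differential formula \cite{G}.

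We do not decide the case $N=1$, which is the conjecture of Ihara--Kaneko--Zagier \cite{IKZ}; our construction needs at least two distinct arguments. Nor do we determine the best $\lambda$ or the least weight in which a GHPR fails to follow.\\

The paper is arranged as follows. Section 2 fixes the notation and states the results we quote. Section 3 recalls the GHPRs, and Section 4 defines the standard relations. In Section 5 we find three families of operators compatible with the harmonic product (Proposition \ref{prop:harmonic}), and in Section 6 we form the bracket mentioned above (Proposition \ref{prop:Xi}). Section 7 computes the effect of these operators on the two factorizations. The two theorems are proved in Sections 8 and 9.

\section{Preliminary}\label{sec:pre}

Let $\Gamma$ be a commutative group, written multiplicatively. We use words in the letters $x$ and $y_g$ $(g\in\Gamma)$. The weight of a word is its length, and its depth is the number of letters $y_g$. Let $\cH(\Gamma)$ be the $\C$-span of the words not ending with $x$, with the shuffle product $\sh$. We write these words as
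\begin{equation}\label{ratio}
y_{k_1,\gamma_1}\cdots y_{k_r,\gamma_r}:=x^{k_1-1}y_{\gamma_1}\,x^{k_2-1}y_{\gamma_1\gamma_2}\cdots x^{k_r-1}y_{\gamma_1\cdots\gamma_r}.
\end{equation}
With $x=dt/t$ and $y_g=g\,dt/(1-gt)$, the iterated integral of \eqref{ratio} from $0$ to $1$ is the MPL
\begin{equation*}
\sum_{m_1>\cdots>m_r>0}\frac{\gamma_1^{m_1}\cdots\gamma_r^{m_r}}{m_1^{k_1}\cdots m_r^{k_r}}.
\end{equation*}
The harmonic product $*$ has the empty word as unit and is given, in the letters $y_{k,\gamma}$, by
\begin{equation*}
y_{k,\gamma}w*y_{l,\gamma'}w'=y_{k,\gamma}(w*y_{l,\gamma'}w')+y_{l,\gamma'}(y_{k,\gamma}w*w')+y_{k+l,\gamma\gamma'}(w*w').
\end{equation*}

Let $\bA(\Gamma)$ be the algebra of all formal sums $\Phi=\sum_w(\Phi|w)w$ of words in $x,y_g$, with the coproduct $\Delta$ dual to $\sh$. Its primitive elements are called Lie series. Let $\bW(\Gamma)$ be the algebra of formal sums of words in the $y_{k,\gamma}$, with the coproduct $\Delta_*$ dual to $*$. The map $\pi:\bA(\Gamma)\to\bW(\Gamma)$ discards the words ending with $x$ and rewrites the others by \eqref{ratio}. The coproduct $\Delta_*$ is the algebra morphism determined by
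\begin{equation}\label{Y}
\Delta_*Y=Y\otimes Y,\qquad Y=1+\sum_{k\ge1,\,\gamma\in\Gamma}y_{k,\gamma}\,T^k[\gamma].
\end{equation}
Here $T$ is a variable and $[\gamma]$ lies in the group algebra $\C[\Gamma]$; both are treated as scalars. The group $\Gamma$ may be infinite, since every coefficient computed below is a finite sum.\\

Let $\rho_g$ be the automorphism $x\mapsto x$, $y_h\mapsto y_{gh}$. For a Lie series $\psi$ and a homomorphism $\nu:\Gamma\to\Q$ we define a derivation $D_{\psi,\nu}$ and an operator $s_{\psi,\nu}$ by
\begin{gather*}
D_{\psi,\nu}(x)=0,\qquad D_{\psi,\nu}(y_g)=[y_g,\ \rho_g(\psi)-\nu(g)x],\\
s_{\psi,\nu}(\Phi)=\psi\Phi+D_{\psi,\nu}(\Phi).
\end{gather*}
We omit $\nu$ when it is zero. Each $s_{\psi,\nu}$ is a coderivation for $\Delta$. Since $D_\psi$ commutes with every $\rho_g$, we have $[s_\psi,s_\chi]=s_{\{\psi,\chi\}}$, where
\begin{equation*}
\{\psi,\chi\}=D_\psi(\chi)-D_\chi(\psi)+[\psi,\chi]
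\end{equation*}
is the Ihara bracket.

For a subgroup $\Gamma'$, let $i_{\Gamma'}:\bA(\Gamma)\to\bA(\Gamma')$ send $y_g$ to $0$ for $g\notin\Gamma'$. Suppose that $\{\zeta\in\Gamma\mid\zeta^d=1\}$ has exactly $d$ elements. Then we put $i_d=i_{\Gamma^d}$, and define $p_d:\bA(\Gamma)\to\bA(\Gamma^d)$ by $x\mapsto d\cdot x$, $y_g\mapsto y_{g^d}$. Whenever $p_d$ occurs, $d$ is assumed to be of this kind. Checking on the letters gives
\begin{equation}\label{intertwine}
f\circ s_{\psi,\nu}=s_{f(\psi),\nu}\circ f\qquad(f=i_{\Gamma'}\text{ or }p_d),
\end{equation}
where $\nu$ is restricted to the subgroup on the right. In particular $i_{\Gamma'}$ and $p_d$ preserve the Ihara bracket.\\

For $\Gamma=\{1\}$ or $\{\pm1\}$ and $n\ge3$, the weight $n$ part of $\dmr(\Gamma)$ consists of the Lie polynomials $\psi$ of weight $n$ for which
\begin{equation}\label{dmr}
\pi(\psi)+\frac{(-1)^{n-1}}{n}(\psi|x^{n-1}y_1)\,y_{1,1}^{\,n}
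\end{equation}
is primitive for $\Delta_*$. When $\Gamma=\{1\}$ we write $y$ for $y_1$. We quote two results.

\begin{thm}[Racinet {\cite[Section 4]{R}}]\label{thm:Racinet}
The Ihara bracket of two such elements of $\dmr(\Gamma)$ lies in $\dmr(\Gamma)$. If $\psi\in\dmr(\Gamma)$ has weight $n\ge3$ and $(\psi|x^{n-1}y_1)=0$, then $s_\psi$ induces through $\pi$ a coderivation of $(\bW(\Gamma),\Delta_*)$.
\end{thm}

\begin{thm}[Brown \cite{B}, with \cite{R,F1}]\label{thm:Brown}
There are elements $\sigma_n=\ad(x)^{n-1}y+(\text{higher depth})$ of $\dmr(\{1\})$, one in each odd weight $n\ge3$, which generate a free Lie algebra $\fm$ under the Ihara bracket.
\end{thm}

Necessarily $\sigma_3=[x,[x,y]]+[[x,y],y]$. Put $\fm'=\{\fm,\fm\}$. Its weight $k$ part $\fm'_k$ is non-zero for $k=8$ and for all $k\ge10$.

\begin{lem}\label{lem:second}
Let $L'$ be the commutator subalgebra of the free Lie algebra on $x,y$. Then $\fm'\subset[L',L']$. In particular elements of $\fm'$ have no term of depth one.
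\end{lem}

\begin{proof}
Modulo $[L',L']$, any $\psi_i\in L'$ has the form $f_i\cdot[x,y]$, where $f_i$ is a commutative polynomial in $\ad(x)$ and $\ad(y)$. Then $D_{\psi_1}(\psi_2)\equiv f_2\cdot[x,[y,\psi_1]]\equiv f_1f_2\ad(x)\ad(y)\cdot[x,y]$. This is symmetric in $\psi_1$ and $\psi_2$.
\end{proof}

\section{KZ equation of two variables and the generalized harmonic product relations}\label{sec:KZ}

We recall the setting of \cite{OU}. The infinitesimal pure braid Lie algebra $\fX$ of $\cM_{0,5}$ has generators $\varOmega_{ij}=\varOmega_{ji}$ $(1\le i\ne j\le5)$. The relations are $\sum_{j\neq i}\varOmega_{ij}=0$, and $[\varOmega_{ij},\varOmega_{kl}]=0$ for disjoint pairs. It is also generated by
\begin{equation*}
X_1=\varOmega_{12}+\varOmega_{13}+\varOmega_{23},\quad X_{11}=-\varOmega_{14},\quad X_2=\varOmega_{23},\quad X_{22}=-\varOmega_{12},\quad X_{12}=-\varOmega_{24}
\end{equation*}
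with the defining relations
\begin{equation}\label{IPBR}
\begin{cases}
[X_1,X_2]=[X_{11},X_2]=[X_1,X_{22}]=0,\\
[X_{11},X_{22}]=[X_{12},X_{11}]=[X_{22},X_{12}]=[X_2-X_1,X_{12}].
\end{cases}
\end{equation}
These are symmetric under $X_1\leftrightarrow X_2$, $X_{11}\leftrightarrow X_{22}$. By \cite[Section 7]{OU}, the elements $X_1,X_{11},X_{12}$ freely generate a Lie subalgebra which is an ideal, so do $X_2,X_{22},X_{12}$, and
\begin{equation}\label{DU}
\cU(\fX)=\C\langle X_1,X_{11},X_{12}\rangle\otimes\C\langle X_2,X_{22}\rangle.
\end{equation}
The reduced bar algebra $\cB$ is the graded dual of $\cU(\fX)$. Its subalgebra $\cB^0$ of elements regular at the origin is the annihilator of the left ideal
\begin{equation*}
\cJ=\cU(\fX)X_1+\cU(\fX)X_2.
\end{equation*}
By \eqref{DU}, $\cB^0$ has Hilbert series $(1-t)^2/((1-3t)(1-2t))$. Hence
\begin{equation}\label{dimB}
\dim\cB^0_n=4\cdot3^{n-1}-2^{n-1}\qquad(n\ge1).
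\end{equation}

Fix $a,b\in\Gamma-\{1\}$. We define four algebra morphisms from $\bA(\Gamma)$ to the completion of $\cU(\fX)$, sending the letters not listed to $0$:
\begin{alignat*}{2}
e_1&:(x,y_a,y_{ab})\mapsto(X_1,X_{11},X_{12}),&\qquad e_2&:(x,y_b)\mapsto(X_2,X_{22}),\\
e_3&:(x,y_b,y_{ab})\mapsto(X_2,X_{22},X_{12}),&\qquad e_4&:(x,y_a)\mapsto(X_1,X_{11}).
\end{alignat*}
Put $G(\Phi)=e_1(\Phi)e_2(\Phi)$ and $G'(\Phi)=e_3(\Phi)e_4(\Phi)$. For $\varphi\in\cB^0$ we set
\begin{equation*}
R(\varphi)=\sum_{w,w'}\langle\varphi,\ e_1(w)e_2(w')-e_3(w)e_4(w')\rangle\ w\sh w'.
\end{equation*}
If $w$ or $w'$ ends with $x$, the coefficient vanishes by the first line of \eqref{IPBR}. So $R(\varphi)\in\cH(\Gamma)$, and for a grouplike $\Phi$ we have
\begin{equation}\label{RPhi}
(\Phi|R(\varphi))=\langle\varphi,\ G(\Phi)-G'(\Phi)\rangle.
\end{equation}
For $(a,b)=(z_1,z_2)$, the two halves of $R(\varphi)$ are the iterated integrals of $\varphi$ along the contours $C_{1\otimes2}$ and $C_{2\otimes1}$ of \cite{OU}. \emph{The GHPR for $\varphi$} is the identity, proved in \cite[Section 11]{OU}, that $R(\varphi)$ vanishes as a function for $|z_1|,|z_2|<1$.

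The example of a GHPR given in \cite{OU} which is not a harmonic product expresses the hyperlogarithm $y_{ab}y_a$. The simplest harmonic product expresses $y_ay_{ab}$. The sum of the two words is $y_a\sh y_{ab}$, and the two relations add up to $0$ in $\cH(\Gamma)$. So that example does follow from the two products.\\

We will use one family of GHPRs. By \eqref{IPBR} there is a morphism
\begin{equation*}
h:\cU(\fX)\to\C\langle A,B\rangle,\qquad(X_1,X_{11},X_2,X_{22},X_{12})\mapsto(A,\ B,\ 0,\ -A,\ A-B).
\end{equation*}
For a word $w=A^{k_1-1}B\cdots A^{k_r-1}B$, let $\varphi_w=\varphi_{k_1,\ldots,k_r}\in\cB^0$ take the coefficient of $w$ after applying $h$. The GHPR for $\varphi_w$ equates two expansions of the one variable MPL $\Li_{k_1,\ldots,k_r}\bigl(z_1(1-z_2)/(1-z_1z_2)\bigr)$. For $w=AB$ it is a form of the five term relation (compare \cite{OU2}).

\section{The standard relations}\label{sec:standard}

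Let $F$ be an algebraic closure of $\C(z_1,z_2)$. In this section and in Sections 7 and 8 we take $\Gamma=F^\times$ and $(a,b)=(z_1,z_2)$.

For a homomorphism $\nu:F^\times/\C^\times\to\Q$ put $\beta(g)=-\nu(1-g)$ for $g\ne1$, and $\beta(1)=0$. Then
\begin{equation}\label{beta}
\beta(g^{-1})=\beta(g)+\nu(g),\qquad\sum_{\zeta^d=1}\beta(\zeta g)=\beta(g^d).
\end{equation}
We write
\begin{equation*}
\tau_\nu=\sum_g\beta(g)y_g,\qquad S_\nu=s_{\tau_\nu,\nu}.
\end{equation*}
The transpose of $S_\nu$ is Goncharov's formula \cite{G} for the total differential of an MPL, with $d\log f$ replaced by $\nu(f)$. Accordingly, an element of $\cH(F^\times)$ of weight $k$ is said to have \emph{symbol zero} if it is annihilated by all series $S_{\nu_1}\cdots S_{\nu_k}(1)$.

For $m\ge1$, let $\cI_m$ be the ideal of $(\cH(F^\times),\sh)$ generated by the following elements.
\begin{enumerate}
\item[(H)] The harmonic product relations $w*w'-w\sh w'$, for all words $w,w'$.
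\item[(D)] The distribution relations, that is, the coefficients of $p_d\Phi-\Phi$ for $d\ge2$, viewed as linear forms in the coefficients $(\Phi|w)$, $w\in\cH(F^\times)$.
\item[(C)] The non-empty words all of whose letters $y_g$ have $g\in\C^\times$.
\item[(S)] The homogeneous elements of weight between $1$ and $m$ with symbol zero.
\end{enumerate}
For divergent words, the true regularized relations differ from (H) and (D) by multiples of elements of type (C); see \eqref{DMRD} below. The relations of weight one are of type (S). So $\cI_m$ contains all the standard relations. The extra generators enlarge the ideal, which only strengthens Theorem \ref{thm:main}.

We call $\Phi\in\bA(F^\times)$ a \emph{solution} if $\Phi$ and $\pi(\Phi)$ are grouplike, $p_d\Phi=\Phi$ for all $d$, and $i_{\C^\times}\Phi=1$. A solution defines an algebra morphism $\cH(F^\times)\to\C$ which vanishes on (H), (D) and (C). The series $1$ is a solution.

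\section{Operators preserving the harmonic product}\label{sec:operators}

The operator $s_{\psi,\nu}$ preserves $\ker\pi$, so it acts on $\bW(\Gamma)$. We call it \emph{harmonic} if it acts as a coderivation for $\Delta_*$. A commutator of coderivations is a coderivation, so $s_{\{\psi,\chi\}}$ is harmonic if $s_\psi$ and $s_\chi$ are.

Put $v=\sum_{g\in\Gamma}y_g$. For $\psi\in\fm'$, the Lie series
\begin{equation*}
\Psi=\psi(x,v)
\end{equation*}
has coefficients which do not depend on the subscripts $g$. A function $c:\Gamma\to\C$ is called \emph{odd} if $c(g^{-1})=-c(g)$. For such a function put
\begin{equation*}
\chi_c=\sum_gc(g)[x,y_g]+\sum_{g,h}\tilde c(g,h)\,y_gy_h,\qquad\tilde c(g,h)=\frac{c(g)-c(h)+c(g/h)}2.
\end{equation*}
This is a Lie series, because $\tilde c$ is antisymmetric.

\begin{prop}\label{prop:harmonic}
The operators $s_\Psi$ and $s_{\chi_c}$ are harmonic for every $\Gamma$. The operators $S_\nu$ are harmonic for $\Gamma=F^\times$.
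\end{prop}

We first describe the action on $\bW(\Gamma)$.

\begin{lem}\label{lem:action}
On $\bW(\Gamma)$ we have $s_{\psi,\nu}(w)=\bar D(w)+w\,\pi(\psi)$, where $\bar D$ is the derivation
\begin{equation*}
\bar D(y_{k,\gamma})=\pi\bigl(\psi\,x^{k-1}y_\gamma-x^{k-1}\rho_\gamma(\psi)\,y_\gamma\bigr)+\nu(\gamma)\,y_{k+1,\gamma}.
\end{equation*}
Hence $s_{\psi,\nu}$ is harmonic if and only if $\pi(\psi)$ is primitive and
\begin{equation}\label{coder}
\Delta_*(\bar DY)=\bar DY\otimes Y+Y\otimes\bar DY.
\end{equation}
\end{lem}

\begin{proof}
Put $\theta_g=\rho_g(\psi)-\nu(g)x$. Let $w=x^{k_1-1}y_{g_1}\cdots x^{k_r-1}y_{g_r}$ and $g_0=1$. Then $s_{\psi,\nu}(w)$ is the sum of $w\theta_{g_r}$ and of the $r$ terms obtained by replacing one block $x^{k_j-1}y_{g_j}$ with
\begin{equation*}
(\theta_{g_{j-1}}x^{k_j-1}-x^{k_j-1}\theta_{g_j})\,y_{g_j}.
\end{equation*}
Rewriting by \eqref{ratio} gives the formula. A coderivation sends $1$ to a primitive element, and right multiplication by a primitive element is a coderivation. A derivation is a coderivation if it is so on the generators, which by \eqref{Y} means \eqref{coder}.
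\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:harmonic}]
(i) For $\Gamma=\{1\}$, the claim for $s_\Psi$ is Theorem \ref{thm:Racinet} together with Lemma \ref{lem:second}. Denote the objects for this group by $Y^0$ and $\bar D^0$. For general $\Gamma$, the algebra morphism $\kappa:y_{k,1}\mapsto\sum_\gamma y_{k,\gamma}[\gamma]$ sends $Y^0$ to $Y$, so it respects $\Delta_*$. Since $\rho_\gamma(\Psi)=\Psi$, Lemma \ref{lem:action} gives $\bar DY=\kappa(\bar D^0Y^0)$. Also $\pi(\Psi)$ is $\kappa(\pi(\psi))$ with all $[\gamma]$ put equal to $1$. Both conditions of the lemma follow.

(ii) For $\chi_c$, put
\begin{gather*}
Y_1=\sum_gy_{1,g}[g],\qquad C=\sum_gc(g)y_{1,g}[g],\\
P=\sum_gc(g)y_{2,g}[g]+\sum_{g,h}\tilde c(g,gh)\,y_{1,g}y_{1,h}[gh],\\
Q=-\sum_gc(g)y_{2,g}[g]-\sum_{g,h}\tilde c\bigl((gh)^{-1},h^{-1}\bigr)\,y_{1,g}y_{1,h}[gh].
\end{gather*}
The series $Y_1$ and $C$ are primitive. So is $P$, because $\tilde c(g,gh)+\tilde c(h,gh)+c(gh)=0$. Putting $[g]=1$ shows that $\pi(\chi_c)$ is primitive. Next, $\tilde c(g,gh)-\tilde c((gh)^{-1},h^{-1})=c(g)-c(h)$ gives $P+Q=[C,Y_1]$, so $Q$ is primitive. We claim that
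\begin{equation*}
\bar DY=(P-T^{-1}C)\,Y+Y\,(Q+T^{-1}C).
\end{equation*}
For the coefficients of $T^k$ with $k\ge1$, this is Lemma \ref{lem:action} written out. On the right, the coefficient of $T^{-1}$ is $-C+C=0$, and that of $T^0$ is $P+Q-[C,Y_1]=0$. This proves the claim, and \eqref{coder} follows from \eqref{Y}.

(iii) For $S_\nu$, the series $\pi(\tau_\nu)$ has weight one and is primitive. Let $\nu$ act on $\C[\Gamma]$ as the derivation $[\gamma]\mapsto\nu(\gamma)[\gamma]$. Then
\begin{equation*}
\bar DY=T^{-1}\nu(Y)+\Bigl(\sum_g\beta(g)y_{1,g}[g]\Bigr)Y-Y\Bigl(\sum_g\beta(g^{-1})y_{1,g}[g]\Bigr).
\end{equation*}
Again the positive powers of $T$ agree by Lemma \ref{lem:action}. On the right, the coefficient of $T^{-1}$ is $0$, and that of $T^0$ vanishes by \eqref{beta}. Thus \eqref{coder} holds.
\end{proof}

\section{A Lie series satisfying the distribution relations}\label{sec:Xi}

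Let $\psi\in\fm'_k$. Since $p_d(x)=d\cdot x$ and $p_d(v)=d\cdot i_d(v)$, we have
\begin{equation}\label{pPsi}
p_d\Psi=d^k\,i_d\Psi.
\end{equation}
So $\Psi$ violates the distribution relations. To cancel the factor $d^k$ we take an odd function $c$ with
\begin{equation}\label{cdist}
\sum_{\zeta^d=1}c(\zeta g)=d^{-k-1}c(g^d)
\end{equation}
for all $d$ and $g$, and form the Lie series of weight $k+2$
\begin{equation*}
\Xi=\{\Psi,\chi_c\}.
\end{equation*}

\begin{prop}\label{prop:Xi}
\begin{enumerate}
\item[(i)] The operator $s_\Xi$ is harmonic, and $p_d\Xi=i_d\Xi$ for all $d$.
\item[(ii)] If $c$ vanishes on a subgroup $\Gamma'$, then $i_{\Gamma'}\Xi=0$.
\item[(iii)] We have $\Xi=\sum_gc(g)[[\Psi,x],y_g]-D_{\chi_c}(\Psi)$.
\item[(iv)] We have $h(e_1\Xi+e_2\Xi-e_3\Xi-e_4\Xi)=-c(a)\,[[\psi(A,B),A],B]$.
\end{enumerate}
\end{prop}

For (iv) we need a lemma. Let $e$ be an algebra morphism on $\bA(\Gamma)$ which sends each letter to a linear form in $A,B$, and all but finitely many letters to $0$. We call $e$ \emph{degenerate} if $e(x)=0$ or $e(x)=e(v)$.

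\begin{lem}\label{lem:degenerate}
If $e$ is degenerate, then $e(\Psi)=0$ and $e(\{\Psi,\chi\})=0$ for every Lie series $\chi$.
\end{lem}

\begin{proof}
Since $e(x)$ and $e(v)$ commute, $e$ kills $f(x,v)$ for every $f\in L'$. So it kills $\Psi$, and also $D_\Psi(\chi)$ and $[\Psi,\chi]$, which lie in the closed ideal generated by $\Psi$. By Lemma \ref{lem:second}, $\Psi$ is a sum of brackets $[f(x,v),f'(x,v)]$ with $f,f'\in L'$. Each term of $D_\chi(\Psi)$ keeps one of the two factors, so $e$ kills it too.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Xi}]
(i) The first claim follows from Proposition \ref{prop:harmonic}. By \eqref{cdist},
\begin{equation*}
d\sum_{\zeta^d=1}c(\zeta g)=d^{-k}c(g^d),\qquad\sum_{\zeta^d=\zeta'^d=1}\tilde c(\zeta g,\zeta'h)=d^{-k}\tilde c(g^d,h^d).
\end{equation*}
Thus $p_d\chi_c=d^{-k}i_d\chi_c$. Combine this with \eqref{pPsi} and \eqref{intertwine}.

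(ii) In this case $i_{\Gamma'}\chi_c=0$, and $i_{\Gamma'}$ preserves the bracket.

(iii) The derivation $D_\Psi+\ad(\Psi)$ sends $x$ to $[\Psi,x]$ and every $y_g$ to $0$.

(iv) The morphisms $he_1$, $he_2$ and $he_3$ are degenerate, so they kill $\Xi$. The series $e_4(\rho_a\chi_c)$ depends only on $i_{\{1\}}\chi_c$, which is $0$. Hence $e_4\circ D_{\chi_c}=0$, and (iii) gives $he_4(\Xi)=c(a)[[\psi(A,B),A],B]$.
\end{proof}

For $\Gamma=F^\times$ and even $k$, functions $c$ as above are obtained from two homomorphisms $\ell,\nu:F^\times/\C^\times\to\Q$. Put $c(1)=0$ and
\begin{equation}\label{cF}
c(g)=\ell(g)^k\bigl(\nu(1-g)\ell(g)-\ell(1-g)\nu(g)\bigr)\qquad(g\ne1).
\end{equation}
By \eqref{beta}, applied to $\nu$ and to $\ell$, this function is odd and satisfies \eqref{cdist}. It vanishes on $\C^\times$.

\section{The action on the two decompositions}\label{sec:action}

Let $\nu_1,\nu_2,\nu_{11},\nu_{22},\nu_{12}$ be the orders of vanishing on $\C(z_1,z_2)^\times$ along
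\begin{equation*}
z_1=0,\quad z_2=0,\quad z_1=1,\quad z_2=1,\quad z_1z_2=1.
\end{equation*}
We extend them in any way to homomorphisms $F^\times\to\Q$, which is possible since $\Q$ is divisible. As in \cite{OU}, let $\alpha(X_1),\alpha(X_2)$ be the operators $\ad(X_1),\ad(X_2)$ on $\cU(\fX)$, and let $\alpha(X_{11}),\alpha(X_{22}),\alpha(X_{12})$ be left multiplications. We extend $\alpha$ linearly, and multiplicatively to words. These operators preserve $\cJ$, and for every word $W$ in the five generators
\begin{equation}\label{alpha}
\alpha(W)(Z)\equiv WZ\pmod{\cJ}.
\end{equation}
Put
\begin{equation*}
X_\nu=\nu(a)X_1+\nu(b)X_2+\beta(a)X_{11}+\beta(b)X_{22}+\beta(ab)X_{12}.
\end{equation*}
Each of the five generators is of this form, with $\nu=\nu_1,\nu_2,-\nu_{11},-\nu_{22}$ or $-\nu_{12}$.

\begin{prop}\label{prop:flow}
Let $\Phi\in\bA(F^\times)$ and $t\in\C$.
\begin{enumerate}
\item[(i)] We have $G(e^{tS_\nu}\Phi)=e^{t\alpha(X_\nu)}G(\Phi)$, and the same holds for $G'$.
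\item[(ii)] Let $\xi$ be a Lie series whose restrictions to the cyclic groups $\langle a\rangle$ and $\langle b\rangle$ vanish. Then $e_j\circ D_\xi=0$ for all $j$, and
\begin{equation*}
G(e^{ts_\xi}\Phi)=e^{te_1(\xi)}G(\Phi),\qquad G'(e^{ts_\xi}\Phi)=e^{te_3(\xi)}G'(\Phi).
\end{equation*}
\end{enumerate}
\end{prop}

\begin{proof}
By symmetry it suffices to treat $e_1$, $e_2$ and $G$.

(i) Put $D=D_{\tau_\nu,\nu}$ and $Z=\nu(a)X_1+\nu(b)X_2$. We claim that
\begin{equation*}
e_1\circ D=\ad\bigl(Z+\beta(b)X_{22}\bigr)\circ e_1,\qquad e_2\circ D=\ad(Z)\circ e_2.
\end{equation*}
Both sides of each formula vanish on $x$ and on the letters killed by $e_j$. On the remaining letters, \eqref{IPBR} and \eqref{beta} give
\begin{align*}
e_1D(y_a)&=[X_{11},\ \beta(b)X_{12}-\nu(a)X_1]=[Z+\beta(b)X_{22},\ X_{11}],\\
e_1D(y_{ab})&=[X_{12},\ \beta(b^{-1})X_{11}-\nu(ab)X_1]=[Z+\beta(b)X_{22},\ X_{12}],\\
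e_2D(y_b)&=[X_{22},\ -\nu(b)X_2]=[Z,X_{22}].
\end{align*}
Since $e_2(\tau_\nu)=\beta(b)X_{22}$, we obtain
\begin{align*}
e_1(S_\nu\Phi)e_2(\Phi)+e_1(\Phi)e_2(S_\nu\Phi)&=[Z,G(\Phi)]+\bigl(e_1(\tau_\nu)+e_2(\tau_\nu)\bigr)G(\Phi)\\
&=\alpha(X_\nu)G(\Phi).
\end{align*}
So both sides of (i) satisfy the same linear differential equation in $t$, with the same initial value.

(ii) The series $e_1(\rho_a\xi)$, $e_1(\rho_{ab}\xi)$, $e_2(\rho_b\xi)$ and $e_2(\xi)$ only involve coefficients of $\xi$ at words whose subscripts lie in $\{1,b,b^{-1}\}$. Hence they vanish. Therefore $e_1\circ D_\xi=e_2\circ D_\xi=0$, $e_1(s_\xi\Phi)=e_1(\xi)e_1(\Phi)$ and $e_2(s_\xi\Phi)=0$.
\end{proof}

By (i) and \eqref{RPhi}, every GHPR has symbol zero. So the generators (S) of $\cI_m$ include all GHPRs of weight at most $m$.\\

Now let $k\ge8$ be even and $0\ne\psi\in\fm'_k$. Define $c$ by \eqref{cF} with $\ell=\nu_1$ and $\nu=\nu_{12}$. Then $c(ab)=1$. Moreover $c$ vanishes on $\langle a\rangle$ and on $\langle b\rangle$, because $\nu_{12}$ is trivial on $\C(z_1)^\times$ and on $\C(z_2)^\times$. Thus Proposition \ref{prop:flow} (ii) applies to both $\chi_c$ and $\Xi=\{\Psi,\chi_c\}$.

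\begin{prop}\label{prop:delta}
The element $\delta=e_1(\Xi)-e_3(\Xi)$ is a non-zero Lie polynomial of weight $k+2$ in $X_1,X_{11},X_{12}$.
\end{prop}

\begin{proof}
Put $f(x,y)=[\psi(x,y),x]$. By Proposition \ref{prop:Xi} (iii) and $e_j\circ D_{\chi_c}=0$,
\begin{equation*}
\delta=\bigl[f(X_1,X_{11}+X_{12})-f(X_2,X_{22}+X_{12}),\ X_{12}\bigr].
\end{equation*}
So $\delta$ lies in the Lie ideal which is freely generated by $X_1,X_{11},X_{12}$.

To see that $\delta\ne0$, put
\begin{equation*}
U_1=X_1+X_{22},\qquad U_2=X_2,\qquad V=X_{11}+X_{22}+X_{12}.
\end{equation*}
Then $\varOmega_{13}=U_1-U_2$, $\varOmega_{23}=U_2$ and $\varOmega_{34}=V-U_1$. These three elements are the images of $\varOmega_{12},\varOmega_{23},\varOmega_{24}$ under the automorphism of $\fX$ exchanging the indices $2$ and $3$. Hence $U_1,U_2,V$ freely generate a Lie subalgebra.

By \eqref{IPBR}, $X_{22}$ commutes with $U_1$ and $V$, and $X_{11}$ commutes with $U_2$ and $V$. Therefore
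\begin{equation*}
\delta=[f(U_1,V)-f(U_2,V),\ X_{12}].
\end{equation*}
Again by \eqref{IPBR},
\begin{equation*}
[V,X_{12}]=0,\qquad[U_1,X_{12}]=[U_2,X_{12}]=[U_2,V-U_1].
\end{equation*}
So $\delta$ is a Lie polynomial in $U_1,U_2,V$, in which we may put $U_1=0$. Every monomial of $f$ contains $x$ at least twice, so the term coming from $f(U_1,V)$ disappears. On $f(U_2,V)$, the bracket with $X_{12}$ becomes the derivation $U_2\mapsto[U_2,V]$, $V\mapsto0$, which is the bracket with $V$. We are left with $-[[\psi(U_2,V),U_2],V]$. This is non-zero, because in a free Lie algebra a generator commutes only with its own multiples.
\end{proof}

\section{The generalized harmonic product relations modulo the standard relations}\label{sec:main}

We denote by
\begin{equation*}
\cE_n^{(m)}=\{\varphi\in\cB^0_n\mid R(\varphi)\in\cI_m\}
\end{equation*}
the space of GHPRs of weight $n$ which follow from the standard relations and the relations of weight at most $m$.

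\begin{thm}\label{thm:main}
Let $m\ge1$, and let $n_0$ be an even integer with $n_0\ge10$ and $n_0>m$. Put $\lambda=(3^{n_0}-1)^{1/n_0}<3$. Then $\cE_n^{(m)}\ne\cB^0_n$ for every $n\ge n_0$, and
\begin{equation*}
\dim\cE_n^{(m)}=O(\lambda^n)\qquad(n\to\infty).
\end{equation*}
In particular $\dim\cE_n^{(m)}/\dim\cB^0_n$ tends to $0$ exponentially.
\end{thm}

\begin{proof}
Take $k=n_0-2$, and let $\Xi$ and $\delta$ be as in Proposition \ref{prop:delta}. The operators $S_\nu$ and $s_\Xi$ raise the weight, and they are coderivations for both $\Delta$ and $\Delta_*$. By \eqref{intertwine}, \eqref{beta} and Proposition \ref{prop:Xi}, they commute with every $p_d$, and $i_{\C^\times}$ kills their images. Hence their exponentials send solutions to solutions.

Let $W=X_{\mu_1}\cdots X_{\mu_i}$ and $W'=X_{\mu_{i+1}}\cdots X_{\mu_j}$ be words in the five generators of $\fX$, each letter written in the form $X_\mu$ of Section \ref{sec:action}. For $t_0,\ldots,t_j\in\C$, consider the solution
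\begin{equation*}
\Phi=e^{t_1S_{\mu_1}}\cdots e^{t_iS_{\mu_i}}\ e^{t_0s_\Xi}\ e^{t_{i+1}S_{\mu_{i+1}}}\cdots e^{t_jS_{\mu_j}}(1).
\end{equation*}
In weights less than $n_0$ the factor $e^{t_0s_\Xi}$ has no effect. So $\Phi$ also kills the generators (S), and therefore all of $\cI_m$.

Let $\varphi\in\cE_n^{(m)}$. By \eqref{RPhi}, $\varphi$ annihilates $G(\Phi)-G'(\Phi)$ for all values of the parameters. By Proposition \ref{prop:flow} and \eqref{alpha}, the coefficient of $t_0t_1\cdots t_j$ in this difference is
\begin{equation*}
\alpha(W)\bigl(\delta\cdot\alpha(W')(\bunit)\bigr)\equiv W\delta W'\pmod{\cJ},
\end{equation*}
where $\bunit$ is the unit of $\cU(\fX)$. Since $\varphi$ annihilates $\cJ$, it annihilates the two-sided ideal $(\delta)$ of $\cU(\fX)$.

A non-zero Lie polynomial of weight at least $2$ contains a word which does not end with $X_1$. By \eqref{DU}, it follows that $X_{11}^{\,n-n_0}\delta\notin\cJ$. This proves the first claim.

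For the second, let $W_0$ be the lexicographically largest word of $\delta$ in $X_1,X_{11},X_{12}$. By \eqref{DU}, the quotient $\cU(\fX)/(\delta)$ is spanned by the products $W_1W_2$, where $W_1$ is a word in $X_1,X_{11},X_{12}$ not containing $W_0$ as a subword, and $W_2$ is a word in $X_2,X_{22}$. Cutting $W_1$ into blocks of length $n_0$ shows that there are at most $3^{n_0}\lambda^l$ such words $W_1$ of length $l$. As $\lambda>2$,
\begin{equation*}
\dim\cE_n^{(m)}\le3^{n_0}\sum_{l=0}^n\lambda^l\,2^{n-l}=O(\lambda^n).
\end{equation*}
The last claim follows from \eqref{dimB}.
\end{proof}

We give two examples. Let $\psi=\{\sigma_3,\sigma_5\}$. Its part of depth two depends only on $\ad(x)^2y$ and $\ad(x)^4y$. Expanding the bracket, we find
\begin{equation*}
\pi(\psi)=-2\,y_{6,1}y_{2,1}+5\,y_{5,1}y_{3,1}-5\,y_{3,1}y_{5,1}+2\,y_{2,1}y_{6,1}+(\text{higher depth}).
\end{equation*}
\begin{itemize}
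\item The GHPR for $\varphi_{6,2}$, of weight $8$, does not follow from the shuffle product and the regularized harmonic product. Indeed, the grouplike series $\Phi=e^{s_\Psi}(1)$ kills (H). It also kills the words $x^{l-1}y_1$, which account for the regularization. But Lemma \ref{lem:degenerate} gives
\begin{equation*}
(\Phi|R(\varphi_{6,2}))=-(\psi|x^5yxy)=2.
\end{equation*}

\item The GHPR for $\varphi_{7,2,1}$, of weight $10$, does not lie in $\cI_9$. Indeed, take $c$ as in \eqref{cF} with $k=8$, $\ell=\nu_1$ and $\nu=\nu_{11}$, so that $c(a)=1$. The solution $\Phi=e^{s_\Xi}(1)$ kills $\cI_9$. The coefficient of $A^6BABB$ in $[[\psi(A,B),A],B]$ is $2$. So Proposition \ref{prop:Xi} (iv) gives $(\Phi|R(\varphi_{7,2,1}))=-2$.
\end{itemize}

\section{Boundary values at roots of unity}\label{sec:roots}

Let $\Gamma=\mu_N$ be the group of $N$-th roots of unity. The MPL values of level $N$ are the coefficients of a grouplike series $\Phi\in\bA(\mu_N)$ with $(\Phi|x)=(\Phi|y_1)=0$. In Racinet's form \cite{R}, the regularized harmonic product and distribution relations read
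\begin{equation}\label{DMRD}
\begin{cases}
\displaystyle\exp\Bigl(\sum_{l\ge2}\frac{(-1)^{l-1}}{l}(\Phi|x^{l-1}y_1)\,y_{1,1}^{\,l}\Bigr)\,\pi(\Phi)\ \text{ is grouplike},\\[2ex]
\displaystyle p_d\Phi=\exp\Bigl(\sum_{\zeta^d=1}(\Phi|y_\zeta)\,y_1\Bigr)\,i_d\Phi\qquad(d\mid N).
\end{cases}
\end{equation}
The standard relations of level $N$ \cite{Z1} form the ideal of $\cH(\mu_N)$ generated by $y_1$, by these equations and by the relations of weight one.

\begin{thm}\label{thm:roots}
Let $N\ge2$. Put $k=n-2$ if $N\ge3$, and $k=n-3$ if $N=2$. There are at least $\dim\fm'_k$ linear relations over $\Q$ among convergent MPL values of level $N$ and weight $n$ which are linearly independent modulo the standard relations and the ideal generated by all relations of lower weight.

In particular, non-standard relations exist for $N\ge3$ in weight $10$ and in every weight $\ge12$, and for $N=2$ in weight $11$ and in every weight $\ge13$.
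\end{thm}

\begin{proof}
Suppose that $\Xi$ is a Lie polynomial of weight $n\ge3$ such that
\begin{equation}\label{tangent}
\pi(\Xi)\text{ is primitive},\qquad(\Xi|x^{n-1}y_1)=0,\qquad p_d\Xi=i_d\Xi\quad(d\mid N).
\end{equation}
Over $\C[\varepsilon]/(\varepsilon^2)$, the series $1+\varepsilon\Xi$ is grouplike and satisfies \eqref{DMRD}, both exponentials being $1$. It also kills every element of positive weight less than $n$. It therefore suffices to find a linear map $\psi\mapsto\Xi$ on $\fm'_k$, with values satisfying \eqref{tangent}, such that for $\psi\ne0$ some true rational relation is not annihilated by $\Xi$.

\emph{The case $N\ge3$.} Put
\begin{equation*}
c(e^{i\theta})=\sum_{l\ge1}\frac{\sin l\theta}{l^{\,n}}.
\end{equation*}
This function is odd and satisfies \eqref{cdist}. By Proposition \ref{prop:Xi}, $\Xi=\{\Psi,\chi_c\}$ satisfies \eqref{tangent}. Take $a=b=e^{2\pi i/N}$. Since $|\sin l\theta|\le l\,|\sin\theta|$ and $\sum_{l\ge2}l^{1-n}<1$, we have $c(a)\ne0$.

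None of $a,b,ab$ equals $1$. Hence the iterated integrals in $R(\varphi_w)$ converge, and they are the limits of those at $(z_1,z_2)=(ta,tb)$ as $t\uparrow1$. So $R(\varphi_w)$ is a true relation with rational coefficients. By \eqref{RPhi} and Proposition \ref{prop:Xi} (iv),
\begin{equation*}
(\Xi|R(\varphi_w))=-c(a)\,\bigl([[\psi(A,B),A],B]\,\big|\,w\bigr).
\end{equation*}
If $\psi\ne0$, this is non-zero for some word $w$ ending with $B$.

\emph{The case $N=2$.} Now every odd function vanishes, so we use an element of weight three. Write $y_\pm=y_{\pm1}$ and put
\begin{align*}
\chi={}&[x,[x,y_+-\tfrac34y_-]]+[[x,y_+],y_++y_-]+\tfrac18[[x,y_-],y_--13y_+]\\
&+\tfrac18[y_-,[y_-,y_+]]-\tfrac78[[y_-,y_+],y_+].
\end{align*}
The coefficients are those of $\zeta(3)$ in the classical evaluations of alternating sums of weight three. One checks directly that \eqref{dmr}, formed for $\chi$, annihilates the twelve harmonic products of a word of weight one with a word of weight two. Thus $\chi\in\dmr(\{\pm1\})$. Substitution gives $i_2\chi=p_2\chi=\sigma_3$.

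Put $\psi'=\{\psi,\sigma_3\}\in\fm'_{k+3}$ and $\Psi'=\psi'(x,v)$, and define
\begin{equation*}
\Xi=\{\Psi,\chi\}-q\,\Psi',\qquad q=\frac{2^k-1}{2^{k+3}-1}.
\end{equation*}
By Proposition \ref{prop:harmonic}, $\Psi$ and $\Psi'$ lie in $\dmr(\{\pm1\})$. Hence so does $\Xi$, by Theorem \ref{thm:Racinet}. From \eqref{pPsi} we get
\begin{equation*}
p_2\Xi=(2^k-2^{k+3}q)\,\psi'=(1-q)\,\psi'=i_2\Xi.
\end{equation*}
As $\psi'$ has no term of depth one, $\Xi$ satisfies \eqref{tangent}.

We use the identity behind $\varphi_w$ at $(z_1,z_2)=(1,-1)$, which can be verified directly. The map $t\mapsto2t/(1+t)$ preserves the path from $0$ to $1$. It pulls the forms $x$ and $y_+$ back to $x+y_-$ and $y_+-y_-$. So for every word $w(A,B)$ beginning with $A$ and ending with $B$,
\begin{equation*}
w(x,y_+)-w(x+y_-,\ y_+-y_-)
\end{equation*}
is a true relation among convergent values. The value of $\Xi$ on the second term is the coefficient of $w$ in $e(\Xi)$, where $e:(x,y_+,y_-)\mapsto(A,B,A-B)$. This morphism is degenerate, so the value is $0$ by Lemma \ref{lem:degenerate}. The value on the first term is $(1-q)(\psi'(A,B)|w)$.

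If $\psi\ne0$, then $\psi'\ne0$ because $\fm$ is free. A non-zero Lie polynomial of weight at least $2$ contains a Lyndon word, and such a word begins with $A$ and ends with $B$. Since $q\ne1$, the proof is complete.
\end{proof}

\end{document}
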